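# A short proof that singular harmonic maps to the circle are limits of stationary $p$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badran and Van Schaftingen proved that a planar singular harmonic map to $\mathbb S^1$ at a topologically nondegenerate critical point of the renormalised energy is a limit of stationary $p$-harmonic maps as $p\nearrow2$. We give a short, self-contained proof based on two observations. First, a single vortex is $p$-harmonic for every $p$. This provides an explicit divergence-free comparison field and reduces the main estimate to dominated convergence. Second, one comparison inequality, valid for $p<2$ and $p=2$ alike, both characterises stationarity and differentiates the renormalised energy.

## 1. The theorem

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded smooth domain, not necessarily simply connected. Write $D_s(x)$ for the open disc of radius $s$ centred at $x$. The *current* of $u\in W^{1,1}(\Omega,\mathbb S^1)$ is the real vector field $ju=-i\bar u\nabla u$. It satisfies
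$$\nabla u=iu\,ju,\qquad j(uv)=ju+jv,\qquad j(e^{i\phi})=\nabla\phi .$$

A map $u\in W^{1,p}(\Omega,\mathbb S^1)$ is *weakly $p$-harmonic* if $-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=|\nabla u|^pu$. It is *stationary* if, in addition, it is critical for $E_p(u)=\int_\Omega|\nabla u|^p$ under compactly supported deformations of $\Omega$.

Fix integers $d_1,\dots,d_n$. For distinct points $a=(a_1,\dots,a_n)$ of $\Omega$, put
$$\omega_a(x)=\prod_{k=1}^n\Big(\frac{x-a_k}{|x-a_k|}\Big)^{d_k}.$$
Let $u_*=\omega_{a^*}v_*$ be a *singular harmonic map*: this means that $v_*:\Omega\to\mathbb S^1$ is smooth and $\operatorname{div}jv_*=0$. We assume $v_*\in W^{1,2}(\Omega)$, which is exactly the condition for the renormalised energy below to be finite. Let $g$ be the trace of $u_*$.

Choose $r>0$ so that the closed discs $\overline D_{3r}(a_k^*)$ are disjoint and contained in $\Omega$, and let $Q=\{a\in\mathbb R^{2n}:|a-a^*|<r\}$. For $a\in\overline Q$, let $H_a$ be the harmonic function with boundary values $\sum_kd_k\operatorname{Arg}\frac{x-a_k^*}{x-a_k}$ (principal branch). These values are smooth in $(a,x)$, so $a\mapsto H_a$ is continuous into $C^1(\overline\Omega)$. Then
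$$u_a=\omega_a\,v_*\,e^{iH_a}$$
is the continuous family of singular harmonic maps with trace $g$ that passes through $u_*$. The *renormalised energy* is $W(a)=E_2(u_a)$, where for a map $u$ with singularities at $a$ we write
$$E_2(u)=\lim_{\rho\to0}\Big(\int_{\Omega\setminus\bigcup_kD_\rho(a_k)}|\nabla u|^2-2\pi\sum_kd_k^2\log\frac1\rho\Big).$$
The limit exists for $u_a$ because $|\nabla u_a|^2-d_k^2|x-a_k|^{-2}=O(|x-a_k|^{-1})$ near $a_k$. Lemma 2 will show that $W\in C^1(Q)$.

The critical point $a^*$ of $W$ is *topologically nondegenerate* if there are arbitrarily small balls $U$ centred at $a^*$ such that $\nabla W\ne0$ on $\partial U$ and $\deg(\nabla W,U,0)\neq0$.

**Theorem** (Badran–Van Schaftingen [2, Theorem 1]). *Let $a^*$ be a topologically nondegenerate critical point of $W$. There is $p_0<2$ such that for every $p\in(p_0,2)$ there exist a configuration $a^p\in Q$ and a stationary $p$-harmonic map $u_p\in W^{1,p}(\Omega,\mathbb S^1)$ with the following properties.*

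1. *The map $u_p$ has trace $g$, is continuous in $\Omega\setminus\{a_1^p,\dots,a_n^p\}$, and has degree $d_k$ around $a_k^p$.*
2. *As $p\nearrow2$, $a^p\to a^*$ and $u_p\to u_*$ locally uniformly in $\Omega\setminus\{a_1^*,\dots,a_n^*\}$.*

### Previous work

The renormalised energy is due to Bethuel, Brezis and Hélein [3], who also computed its gradient in simply connected domains. Hardt and Lin [6] showed that $p$-energy minimisers subconverge to singular harmonic maps that minimise it; see [9] for general targets. Weakly $p$-harmonic maps with prescribed singularities go back to Chen and Hardt [4]. On closed manifolds, Badran [1] expanded the least $p$-energy with prescribed singular set, and Stern [8] studied limits of stationary maps. To my knowledge, the only previous proof of the Theorem is that of [2].

### What is new

From [2] I keep the minimisation over phases, the stress tensor, the use of Hölder's inequality in (4), and the final degree argument. The two technical parts of that proof are replaced as follows.

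* **Smallness of the phase correction.** In [2, Lemma 3.2] the domain is split by a cut-off. One region needs a logarithmic estimate. In the other, $|ju_a|^{p-2}ju_a$ is differentiated, a cancellation in its divergence is used, and one integrates by parts. Here we subtract the explicit field (5) and apply dominated convergence. There is no cut-off, and $ju_a$ is never differentiated.
* **Stationarity and the gradient of $W$.** These are treated separately in [2]. Lemma 3.1 there uses distributional Jacobians, a Sobolev lifting theorem and the structure of distributions with point support. Proposition 3.2 and Lemmas 3.3–3.4 differentiate the truncated energies, derive an elliptic equation for the variation of the phase, and interchange limits. Here all of this is replaced by the single inequality (11).

The proof also shows that the finite-dimensional problem is variational: stationarity reduces to $\nabla W_p=0$ for a $C^1$ function $W_p$, and $\nabla W_p\to\nabla W$ uniformly. It needs no smoothness of $g$. It includes the continuity and locally uniform convergence of $u_p$, whose proofs are left implicit in [2].

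No result of [2] is used. Beyond textbook facts we need only the following classical statement, and only in the last two steps of the proof.

**Fact** ([7, Theorems 3.70 and 6.5]). *A real-valued weak solution $\theta\in W^{1,p}_{\rm loc}$ of $\operatorname{div}(|\nabla\theta|^{p-2}\nabla\theta)=0$ has a continuous representative. On any closed disc in its domain, this representative attains its maximum and minimum on the boundary circle.*

Throughout, $3/2\le p\le2$, $p'=p/(p-1)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Constants $C$ are independent of $p$ and $a$, and subscripts indicate additional dependence.

## 2. Minimisers with prescribed singularities

In this section $p<2$. The current of $u_a$ is
$$A_a=\sum_kV_k+b_a,\qquad V_k=d_k\frac{(x-a_k)^\perp}{|x-a_k|^2},\qquad b_a=jv_*+\nabla H_a .$$
Each term is divergence-free in $\Omega$ in the sense of distributions. The map $a\mapsto A_a$ is continuous into $L^p$, and $\|A_a\|_p\le C/(2-p)$.

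Let $\phi_{p,a}$ be the unique minimiser of the strictly convex, coercive functional $\int_\Omega|A_a+\nabla\phi|^p$ on $W_0^{1,p}(\Omega,\mathbb R)$. Set
$$u_{p,a}=u_ae^{i\phi_{p,a}},\qquad B_{p,a}=ju_{p,a}=A_a+\nabla\phi_{p,a},\qquad W_p(a)=E_p(u_{p,a}).$$
With $T(\xi)=|\xi|^{p-2}\xi$, minimality gives $\|B_{p,a}\|_p\le\|A_a\|_p$ and
$$\int_\Omega T(B_{p,a})\cdot\nabla\psi=0\qquad\text{for all }\psi\in W_0^{1,p}(\Omega).\tag{1}$$
For $u=u_{p,a}$ and $\zeta\in C_c^\infty(\Omega,\mathbb R^2)$, take $\psi=(iu)\cdot\zeta$. The integrand in (1) becomes $|\nabla u|^{p-2}\nabla u:\nabla\zeta-|\nabla u|^p\,u\cdot\zeta$. Thus $u_{p,a}$ is weakly $p$-harmonic. Its trace is $g$.

We use two standard inequalities:
$$|T(\xi)-T(\eta)|\le3|\xi-\eta|^{p-1},\tag{2}$$
$$(T(\xi)-T(\eta))\cdot(\xi-\eta)\ge\tfrac12(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.\tag{3}$$
Both follow by integrating $DT$ along the segment $[\eta,\xi]$, since $DT(z)$ is symmetric with eigenvalues $|z|^{p-2}$ and $(p-1)|z|^{p-2}$. For (2), note that the integral of $|z|^{p-2}$ over a segment of given length is largest when the segment is centred at $0$.

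Let $Y,Z$ be any two of the fields $A_a$, $B_{p,a}$ with $a\in\overline Q$, and put $m=|Y|+|Z|$. Then $\|m\|_p^{2-p}\le(C/(2-p))^{2-p}$, which is bounded independently of $p$. Hölder's inequality and (3) therefore give
$$\|Y-Z\|_p^2\le\|m\|_p^{2-p}\int_{\{m>0\}} m^{p-2}|Y-Z|^2\le C\int_\Omega(T(Y)-T(Z))\cdot(Y-Z).\tag{4}$$

**Lemma 1.** *For each $p<2$, the map $a\mapsto B_{p,a}$ is continuous from $\overline Q$ into $L^p$. Moreover, $\|B_{p,a}-A_a\|_p\to0$ as $p\nearrow2$, uniformly in $a\in\overline Q$.*

*Proof.* Continuity follows from (4) and (1):
$$\|B_{p,a}-B_{p,a'}\|_p^2\le C\int_\Omega\big(T(B_{p,a})-T(B_{p,a'})\big)\cdot(A_a-A_{a'})\le C_p\|A_a-A_{a'}\|_p .$$

For the convergence, observe that $T(V_k)$ is a constant multiple of $\nabla^\perp|x-a_k|^{2-p}$, so it is divergence-free. Hence, for any bounded divergence-free field $\beta$, the field
$$\sigma=\sum_kT(V_k)+\beta\ \in L^{p'}(\Omega)\tag{5}$$
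is divergence-free. Thus $\sigma$, like $T(B_{p,a})$, integrates to zero against $B_{p,a}-A_a=\nabla\phi_{p,a}$. Apply (4) with $Y=B_{p,a}$ and $Z=A_a$, and replace $T(Y)$ by $\sigma$. By Hölder's inequality,
$$\|B_{p,a}-A_a\|_p\le C\,\|T(A_a)-\sigma\|_{p'},\tag{6}$$
with $C$ independent of $\beta$.

Given $x\in\Omega$, let $a_k$ be a singularity nearest to $x$. At $x$ we have $|V_l|\le C$ for $l\ne k$, and so $|A_a-V_k|\le C+|jv_*|$. By (2),
$$|T(A_a)-\sigma|\le|T(A_a)-T(V_k)|+C_\beta\le C_\beta(1+|jv_*|)^{p-1}.$$
Hence $|T(A_a)-\sigma|^{p'}\le C_\beta(1+|jv_*|)^2$, which is a fixed integrable function.

Along any sequence $(p,a)\to(2,a^0)$ with $a^0\in\overline Q$, we have $T(A_a)-\sigma\to b_{a^0}-\beta$ almost everywhere. By (6) and dominated convergence,
$$\limsup\|B_{p,a}-A_a\|_p\le C\|b_{a^0}-\beta\|_2 .$$
Since $\overline Q$ is compact, it remains to make the right side arbitrarily small.

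If $g$ is smooth, simply take $\beta=b_{a^0}$. In general, take $f\in C_c^\infty(\Omega,\mathbb R^2)$ close to $b_{a^0}$ in $L^2$. Let $\beta=f-\nabla q$, where $\Delta q=\operatorname{div}f$ and $q|_{\partial\Omega}=0$. This field is bounded, and it is the orthogonal projection of $f$ onto the divergence-free fields. Therefore $\|b_{a^0}-\beta\|_2\le\|b_{a^0}-f\|_2$. $\square$

## 3. Moving the singularities

We now include $p=2$ by setting $\phi_{2,a}=0$, $u_{2,a}=u_a$, $B_{2,a}=A_a$ and $W_2=W$. For $p<2$, call a phase $\phi$ *admissible* if $\phi\in W_0^{1,p}(\Omega)$. For $p=2$, call it admissible if $\phi\in C^1(\overline\Omega)$ and $\phi|_{\partial\Omega}=0$. In the latter case $\int_\Omega A_a\cdot\nabla\phi=0$, so $E_2(u_ae^{i\phi})=W(a)+\|\nabla\phi\|_2^2$. For every $p\le 2$, therefore,
$$W_p(a)=E_p(u_{p,a})\le E_p(u_ae^{i\phi})\qquad\text{for all admissible }\phi.\tag{7}$$

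For $X\in C_c^\infty(\Omega,\mathbb R^2)$, write $X(a)=(X(a_1),\dots,X(a_n))$ and
$$L_{p,a}(X)=\int_\Omega S_p(B_{p,a}):DX,\qquad S_p(\xi)=|\xi|^pI-p|\xi|^{p-2}\xi\otimes\xi .$$
When $p=2$, we allow only fields $X$ that are constant near each $a_k$.

If $|DX|\le\frac12$, then $\Phi=\mathrm{id}+X$ is a diffeomorphism of $\Omega$. Writing $B=B_{p,a}$, a change of variables gives
$$\begin{aligned}E_p(u_{p,a}\circ\Phi^{-1})-E_p(u_{p,a})&=\int_\Omega\Big(|(I+DX)^{-\top}B|^p\det(I+DX)-|B|^p\Big)\\&=L_{p,a}(X)+O\Big(\int_\Omega|B|^p|DX|^2\Big).\end{aligned}\tag{8}$$
This also holds for $p=2$, because $\Phi$ then translates the small discs removed in the definition of $E_2$. For $p<2$, (8) shows that $u_{p,a}$ is stationary if and only if $L_{p,a}=0$.

Fix $\chi_k\in C_c^\infty(D_{3r}(a_k^*))$ equal to $1$ on $D_{2r}(a_k^*)$. For $h\in(\mathbb R^2)^n$ let $X_h=\sum_k\chi_kh_k$. Then $L_{p,a}(X_h)=F_p(a)\cdot h$, where
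$$F_p(a)=\Big(\int_KS_p(B_{p,a})\nabla\chi_k\Big)_{k=1}^n,\qquad K=\bigcup_k\{2r\le|x-a_k^*|\le3r\}.$$
Since $|DS_p(\xi)|\le C|\xi|^{p-1}$, all $Y,Z\in L^p(K,\mathbb R^2)$ satisfy
$$\int_K|S_p(Y)-S_p(Z)|\le C\big(\|Y\|_{L^p(K)}+\|Z\|_{L^p(K)}\big)^{p-1}\|Y-Z\|_{L^p(K)}.\tag{9}$$
So $F_p$ is continuous for $p<2$ by Lemma 1. The map $F_2$ is continuous because $A_a(x)$ is continuous on $\overline Q\times K$.

**Lemma 2.** *For $3/2\le p\le2$, we have $W_p\in C^1(Q)$ and $\nabla W_p=F_p$. For $p<2$ and $a\in Q$,*
$$L_{p,a}(X)=\nabla W_p(a)\cdot X(a)\qquad\text{for all }X\in C_c^\infty(\Omega,\mathbb R^2).\tag{10}$$
*In particular, $u_{p,a}$ is stationary if and only if $\nabla W_p(a)=0$.*

*Proof.* Let $a\in Q$. Suppose that $X$ is constant near each $a_k$, that $|DX|\le\frac12$, and that $a+X(a)\in Q$. For $0\le t\le1$ consider
$$w_t(x)=\frac{u_a(x)}{u_{a+tX(a)}(x+tX(x))}.$$
Near $a_k$ the singular factors cancel exactly, and near $\partial\Omega$ the factors $v_*$ cancel. So $(w_t)$ is a continuous homotopy of $C^1$ maps $\overline\Omega\to\mathbb S^1$, with $w_0=1$ and $w_t|_{\partial\Omega}=1$.

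Lift this homotopy as $w_t=e^{i\psi_t}$ with $\psi_0=0$. By continuity in $t$, we have $\psi_1=0$ on $\partial\Omega$. With $\Phi=\mathrm{id}+X$,
$$u_{p,a}\circ\Phi^{-1}=u_{a+X(a)}\,e^{i(\psi_1+\phi_{p,a})\circ\Phi^{-1}},$$
and the phase on the right is admissible. Now (7) and (8) give
$$W_p(a+X(a))\le W_p(a)+L_{p,a}(X)+C\int_\Omega|B_{p,a}|^p|DX|^2.\tag{11}$$

For small $h$, apply (11) at $a$ with $X_h$, and at $a+h$ with $-X_h$. This yields
$$F_p(a+h)\cdot h-C_p|h|^2\le W_p(a+h)-W_p(a)\le F_p(a)\cdot h+C_p|h|^2 .$$
As $F_p$ is continuous, $W_p\in C^1(Q)$ and $\nabla W_p=F_p$.

Let $p<2$. If $X$ is constant near each $a_k$, apply (11) to $tX$ and let $t\to0$ from both sides. This gives (10).

For general $X$, take $\eta\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$, and put
$$X^\varepsilon=X-\sum_k\eta\Big(\frac{x-a_k}{\varepsilon}\Big)\big(X-X(a_k)\big).$$
For small $\varepsilon$, this field equals $X(a_k)$ near $a_k$. Also, $DX^\varepsilon\to DX$ boundedly and almost everywhere. Since $S_p(B_{p,a})\in L^1(\Omega)$, (10) passes to the limit. $\square$

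## 4. Proof of the Theorem

**Existence.** By Lemma 2,
$$|\nabla W_p(a)-\nabla W(a)|\le C\int_K|S_p(B_{p,a})-S_p(A_a)|+C\int_K|S_p(A_a)-S_2(A_a)| .$$
The fields $A_a$ are uniformly bounded on $K$. As $p\nearrow2$, the first integral tends to $0$ uniformly in $a$, by (9) and Lemma 1. So does the second, because $S_p\to S_2$ uniformly on bounded sets. Hence
$$\nabla W_p\to\nabla W\quad\text{uniformly on }Q.\tag{12}$$

Let $U\Subset Q$ be one of the balls in the definition of nondegeneracy. For $p$ close to $2$, we have $|\nabla W_p-\nabla W|<|\nabla W|$ on $\partial U$. Therefore $\deg(\nabla W_p,U,0)=\deg(\nabla W,U,0)\neq0$, and $\nabla W_p$ vanishes somewhere in $U$.

Let $a^p$ be a zero of $\nabla W_p$ nearest to $a^*$. Since $U$ can be arbitrarily small, $a^p\to a^*$. By Section 2 and Lemma 2, $u_p=u_{p,a^p}$ is a stationary $p$-harmonic map with trace $g$.

**Continuity.** On a disc in $\Omega$ that avoids the points $a_k^p$, add $\phi_{p,a^p}$ to a smooth phase of $u_{a^p}$. The result is a phase of $u_p$ with gradient $B_{p,a^p}$. It is a $p$-harmonic function by (1), so it is continuous by the Fact. Thus $\phi_{p,a^p}$ and $u_p$ are continuous away from the points $a_k^p$, and $u_p$ has the same degrees $d_k$ as $u_{a^p}$.

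**Locally uniform convergence.** Write $D_t=D_t(x_0)$, and suppose $\overline D_{2s}\subset\Omega\setminus\{a_1^*,\dots,a_n^*\}$. We have $u_{a^p}\to u_*$ in $C^1(\overline D_{2s})$, and $\phi_{p,a^p}\to0$ in $W_0^{1,1}(\Omega)$ by Lemma 1. So on $D_{2s}$ we can write
$$u_p=u_*(x_0)e^{i\theta_p},\qquad u_*=u_*(x_0)e^{i\theta_*},$$
with $\theta_*(x_0)=0$ and $\theta_p\to\theta_*$ in $W^{1,1}(D_{2s})$.

We use Lebesgue's classical argument on circles. For almost every $t\in(s,2s)$, the maximum principle and the fundamental theorem of calculus on $\partial D_t$ give
$$\sup_{D_s}|\theta_p|\le\max_{\partial D_t}|\theta_p|\le\int_{\partial D_t}\Big(\frac{|\theta_p|}s+|\nabla\theta_p|\Big).$$
Average over $t$ and let $p\nearrow2$. With $M=\sup_{D_{2s}}|\nabla u_*|$, we obtain
$$\limsup_{p\nearrow2}\,\sup_{D_s}|u_p-u_*|\le Ms+\frac1s\int_{D_{2s}}\Big(\frac{|\theta_*|}s+|\nabla\theta_*|\Big)\le(1+12\pi)Ms .$$
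For every small $s$, a given compact subset of $\Omega\setminus\{a_1^*,\dots,a_n^*\}$ is covered by finitely many such discs $D_s$, with $M$ bounded independently of $s$. Letting $s\to0$ completes the proof. $\blacksquare$

**Remark.** Nondegeneracy was used only to find critical points of $W_p$ near $a^*$. By (12), $W_p-W_p(a^*)\to W-W(a^*)$ in $C^1(Q)$. The conclusion therefore holds for every *$C^1$-stable* critical point, that is, whenever each neighbourhood of $a^*$ contains a critical point of every function sufficiently $C^1$-close to $W$.

**Sources of the ideas.** Comparing with a divergence-free field, as in (6), is a standard device from convex duality. Differentiating a minimum by two-sided comparison is the envelope argument associated with Danskin [5].

## References

1. M. Badran, *Harmonic maps to the circle with higher dimensional singular set*, arXiv:2411.14186.
2. M. Badran and J. Van Schaftingen, *Stationary $p$-harmonic maps approaching planar singular harmonic maps to the circle*, J. Math. Anal. Appl. (2025), 129697; arXiv:2505.10424. Statement numbers refer to the arXiv version.
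3. F. Bethuel, H. Brezis and F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.
4. B. Chen and R. Hardt, *Prescribing singularities for $p$-harmonic mappings*, Indiana Univ. Math. J. 44 (1995).
5. J. M. Danskin, *The theory of max-min, with applications*, SIAM J. Appl. Math. 14 (1966), 641–664.
6. R. Hardt and F.-H. Lin, *Singularities for $p$-energy minimizing unit vectorfields on planar domains*, Calc. Var. Partial Differential Equations 3 (1995), 311–341.
7. J. Heinonen, T. Kilpeläinen and O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.
8. D. Stern, *$p$-Harmonic maps to $S^1$ and stationary varifolds of codimension 2*, arXiv:1802.03053.
9. J. Van Schaftingen and B. Van Vaerenbergh, *Asymptotic behavior of minimizing $p$-harmonic maps when $p\nearrow2$ in dimension 2*, arXiv:2301.06955.
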